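\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

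\title[Primitivity of full group $C^*$-algebras]{Primitivity of full twisted group $C^*$-algebras of braid groups, free products, and groups with walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Kleppner's condition characterizes primitivity of the full twisted group $C^*$-algebra for a large class of nonamenable groups. In particular, $C^*(G)$ is primitive when $G$ is a free product of two nontrivial countable groups other than $\Z_2*\Z_2$, a hyperbolic surface group, the fundamental group of a real hyperbolic manifold of finite volume, or a finite direct product of such groups, for instance $\F_2\times\F_2$. The class also contains all closed $3$-manifold groups and all braid groups. As a consequence, we determine for every $n$ when the full crossed products of $C^*(\F_n)$ by the twisted Artin actions of $B_n$ and $P_n$ are primitive, which answers a question of Omland.
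\end{abstract}

\maketitle

\section{Introduction}

The full $C^*$-algebra of a countable group $G$ encodes all unitary representations of $G$, and it is primitive precisely when one irreducible representation weakly contains all the others. For the reduced algebra, primitivity is equivalent to the icc property \cite{Mur}, and in the presence of a $2$-cocycle, to Kleppner's condition \cite{Om1}. This also settles the full case for amenable groups (see \cite{Pac}), but groups with property~(T) show that the answer is different in general.

Outside the amenable case, little has been known. Yoshizawa \cite{Yos} and Choi \cite{Choi} proved that $C^*(\F_2)$ is primitive, and de la Harpe asked for further nonamenable examples (see the introduction of \cite{BO2}). Murphy \cite{Mur} and B\'edos and Omland \cite{BO1,BO2} treated certain extensions of free groups by amenable groups, including free products of amenable groups. Dykema and Torres-Ayala \cite{DT} handled free products whose factors have residually finite-dimensional $C^*$-algebras. It is suggested in \cite{BO1} that no assumption on the factors should be needed. In \cite{Om2}, Omland deformed Artin's representation of the braid group $B_n$ and of the pure braid group $P_n$ to actions on $C^*(\F_n)$. He determined when the full crossed products are primitive for $n=2$, and asked what happens for $n\geq3$.

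In this paper we confirm the suggestion about free products and answer the question about braid groups. Both follow from one theorem, which says that Kleppner's condition is equivalent to primitivity for a class $\mathcal C$ built from acylindrically hyperbolic groups with suitable walls, by taking increasing unions, direct products, and amenable extensions. To our knowledge, the conclusion is new already for closed surface groups and for $\F_2\times\F_2$, with the trivial cocycle.

The main tool is a completely positive approximate splitting of the maps $C^*(L*\Z)\to C^*(L)$ that send the generator of $\Z$ to a well-chosen element of $L$. It may be viewed as a counterpart for full algebras of selflessness \cite{Rob,AGKP,Oz}. We construct it by cutting the group along a sparse random set of walls. Percolation of this kind was used by Mukherjee and Recke \cite{MR} in connection with the Haagerup property, and our ping-pong arguments are close to those of \cite{AD,Oz}. The braid groups need a separate topological argument, which shows that the commutator subgroup of $P_n$ is an increasing union of groups with weakly acylindrical actions on trees.

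The plan is the following. Section~\ref{sec:groups} introduces the groups we work with, and Section~\ref{sec:prelims} collects some facts about twisted group $C^*$-algebras. The main theorems are stated in Section~\ref{sec:main}, together with their consequences. In Section~\ref{sec:proofs} we construct the splitting and prove the primitivity theorem, and in Section~\ref{sec:braids} we show that it applies to braid groups. Finally, in Section~\ref{sec:dense} the splitting is used once more, to produce representations with dense image in the unitary group.

\section{Cuttable groups}\label{sec:groups}

All discrete groups in this paper are countable. Let $L$ act by isometries on a geodesic Gromov hyperbolic space $X$ with base point $o$. Put $\overline X=X\cup\partial X$, and let $\Lambda\subseteq\partial X$ be the limit set. Throughout this section the action is of \emph{general type}, that is, there are two loxodromic elements with no common fixed point.

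We use the following standard facts (see \cite[Chapters~6 and~7]{DSU}). The space $\Lambda$ is metrizable without isolated points, all orbits are dense in it, and the pairs $(\gamma^+,\gamma^-)$ of fixed points of loxodromic elements are dense in $\Lambda\times\Lambda$. If $\gamma$ is loxodromic and $V_\pm$ are neighborhoods of $\gamma^\pm$, then $\gamma^n(\Lambda\setminus V_-)\subseteq V_+$ for all large $n$. Hence every nonempty open subset of $\Lambda$ contains both fixed points of some conjugate of $\gamma$.

Let $W\subsetneq\Lambda$ be nonempty and open. We call $t\in L$ \emph{$W$-admissible} if
\[
t^n(\Lambda\setminus W)\subseteq W\quad\text{for all }n\neq0.
\]
Such an element has infinite order. Admissibility passes to nonzero powers of $t$, and is preserved when $W$ is enlarged.

\begin{lemma}\label{pingpong}
Let $W\subsetneq\Lambda$ be nonempty and open.
\begin{itemize}
\item[(a)] The $W$-admissible elements generate $L$.
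\item[(b)] If $k\geq1$, the elements $t_1,\dotsc,t_k$ are $W$-admissible, and $g_iW\cap W=\varnothing$ for all $i$, then $t_1g_1\dotsm t_kg_k\neq e$.
\item[(c)] If $W_1,W_2\subseteq W$ are disjoint and $t_i$ is $W_i$-admissible, then every nontrivial reduced word in $t_1,t_2$ is $W$-admissible.
\end{itemize}
\end{lemma}

\begin{proof}
An element $h$ is $W$-admissible as soon as $h(\Lambda\setminus V_-)\subseteq V_+$ for some disjoint sets $V_\pm\subseteq W$. Given $g\in L$, choose loxodromic elements $r,s$ with fixed points in $W$ such that $r^+\neq s^-$ and $r^-\neq gs^+$. For large $n$, the elements $r^n$, $s^n$, and $r^ngs^n$ are all of this kind, which gives (a).

The product in (b) maps $W$ into $t_1(\Lambda\setminus W)$. This is a proper subset of $W$, because it is disjoint from $t_1^2(\Lambda\setminus W)$. Finally, a nontrivial reduced word in (c) maps $\Lambda\setminus W$ into $W_1\cup W_2$, and so do its nonzero powers.
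\end{proof}

Suppose that $L$ also acts by measure-preserving transformations on a standard $\sigma$-finite measure space $(\Omega,\mu)$, and that $\Omega_0\subseteq\Omega$ is a measurable set with
\[
\ell(g):=\mu(g\Omega_0\mathbin{\triangle}\Omega_0)<\infty\quad\text{for all }g\in L.
\]
One should think of $\Omega$ as a set of half-spaces, and of $g\Omega_0$ as those that contain $go$. The function $\ell$ is symmetric and subadditive, and $e^{-s\ell}$ is positive definite for all $s>0$ by Schoenberg's theorem. For an open set $U\subseteq\overline X$, define
\[
S_U=\{g\in L: go\notin U \text{ and } g^{-1}o\notin U\},\qquad
\Omega_U=\Omega_0\setminus\bigcup_{g\,:\,go\in U}g\Omega_0.
\]

\begin{definition}
A group $L$ is \emph{cuttable} if it has two actions as above such that:
\begin{itemize}
\item[(C1)] for every open $U\subseteq\overline X$ meeting $\Lambda$, there is a nonempty open set $W\subsetneq\Lambda$ contained in $U$ with $gW\cap W=\varnothing$ for all $g\in S_U\setminus\{e\}$;
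\item[(C2)] there is $\xi\in\Lambda$ such that $\mu(\Omega_U)$ is unbounded as $U$ runs through the open neighborhoods of $\xi$.
\end{itemize}
A group is \emph{locally cuttable} if it is the union of an increasing sequence of cuttable subgroups.
\end{definition}

Since $\mu(\Omega_{hU})\geq\mu(\Omega_U)-\ell(h)$, the points $\xi$ as in (C2) form an invariant, hence dense, subset of $\Lambda$. We also record that
\begin{equation}\label{short}
\ell(g)<\mu(\Omega_U)\quad\text{implies}\quad g\in S_U.
\end{equation}

A loxodromic element $\gamma$ is \emph{WPD} if, for every $r>0$ and all sufficiently large $n$, only finitely many elements of $L$ move both $o$ and $\gamma^no$ by at most $r$. In this case $\langle\gamma\rangle$ has finite index in the stabilizer of $\{\gamma^+,\gamma^-\}$, see \cite[Lemma~6.5]{DGO}.

\begin{lemma}\label{wpd}
If $L$ contains a loxodromic WPD element $\gamma$ and has no nontrivial finite normal subgroup, then \textup{(C1)} holds.
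\end{lemma}

\begin{proof}
We first recall why the action on $\Lambda$ is topologically free. For a nonempty open $V\subsetneq\Lambda$, let $K_V$ be its pointwise stabilizer. This group fixes both endpoints of a conjugate of $\gamma$ and contains no loxodromic element, so the orders $|K_V|$ are uniformly bounded. Choose $V$ with $|K_V|$ maximal. If $t$ is $V$-admissible, then $tV\cap V\neq\varnothing$, and maximality gives $tK_Vt^{-1}=K_{tV\cap V}=K_V$. By Lemma~\ref{pingpong}(a), $K_V$ is normal, and hence trivial.

Now let $U$ be given. After conjugating $\gamma$ we may assume that $\gamma^+\in U$. For large $n$, put $p=\gamma^no$, and let $W_n$ be the interior in $\Lambda$ of the set of all $\eta$ whose Gromov product satisfies $(\eta\,|\,\gamma^+)_o\geq d(o,p)$. Suppose that $g\in S_U$ and that $\eta$ and $g\eta$ both lie in $W_n$. Below, $O(1)$ is independent of $n$, $g$, and $\eta$.

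Since $g^{\pm1}o\notin U$, we have $(g^{\pm1}o\,|\,\gamma^+)_o=O(1)$. By hyperbolicity, $(go\,|\,g\eta)_o$ and $(g^{-1}o\,|\,\eta)_o=(o\,|\,g\eta)_{go}$ are then $O(1)$. Their sum is $d(o,go)+O(1)$, so $d(o,go)=O(1)$. Next, $(p\,|\,\eta)_o$ and $(p\,|\,g\eta)_o$ are at least $d(o,p)-O(1)$, and hence so are $(gp\,|\,g\eta)_o$ and $(p\,|\,gp)_o$. Thus $d(p,gp)=O(1)$.

By the WPD condition, for large $n$ only finitely many $g\in S_U$ satisfy $gW_n\cap W_n\neq\varnothing$. Take for $W$ a small neighborhood of a point of $W_n\cap U$ that is moved by all the nontrivial ones.
\end{proof}

\begin{example}\label{ex:tree}
Let us call $L$ \emph{arboreal} if it has a minimal action of general type on a simplicial tree, with two vertices $v,v'$ whose stabilizers intersect trivially. Such a group is cuttable, with any vertex as base point.

Indeed, some loxodromic element $\gamma$ has $[v,v']$ on its axis. For large $n$, an element that moves $o$ and $\gamma^no$ by at most $r$ shifts a fixed translate of $[v,v']$ along the axis by at most $r$, and it is determined by the shift. So $\gamma$ is WPD, as observed in \cite[Section~4]{MO}. A finite normal subgroup acts trivially by minimality, and is therefore trivial. For (C2), let $\Omega$ be the set of half-trees with counting measure, and let $\Omega_0$ consist of those containing $o$.

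In particular, an amalgam $G_1*_EG_2$ with $[G_1:E]\geq2$ and $[G_2:E]\geq3$ is arboreal whenever $E\cap gEg^{-1}=\{e\}$ for some $g$.
\end{example}

\begin{example}\label{ex:real}
A nonelementary discrete group of isometries of real hyperbolic space $\mathbb H^d$ with no nontrivial finite normal subgroup is cuttable. Here Lemma~\ref{wpd} applies because the action is proper. We let $\Omega$ be the space of half-spaces with its invariant measure, and $\Omega_0$ the set of those containing $o$. By Crofton's formula, $\ell(g)$ is proportional to $d(o,go)$, and the members of $\Omega_0$ whose closure misses a given boundary point have infinite total measure. This gives (C2).
\end{example}

\begin{example}\label{ex:hyp}
Let $L$ be a nonelementary word-hyperbolic group with no nontrivial finite normal subgroup, and suppose that it has a quasiconvex subgroup $H$ of codimension one. This holds when $L$ acts geometrically on a CAT(0) cube complex. There is then an $H$-invariant set $Y\subseteq L$, with $H$-finite boundary in the Cayley graph, such that neither $\overline Y$ nor $\overline{L\setminus Y}$ contains $\partial L$. Take $\Omega=L/H$ and $\Omega_0=\{gH:e\in gY\}$, and choose $\gamma$ with $\gamma^+\notin\overline Y$ and $\gamma^-\notin\overline{L\setminus Y}$. For large $n$, the cosets $\gamma^nH$ are distinct elements of $\Omega_0$, and $\gamma^+\notin\overline{\gamma^nY}$. So (C2) holds at $\gamma^+$, and $L$ is cuttable.
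\end{example}

\begin{lemma}\label{normal}
A nontrivial normal subgroup $D$ of a cuttable group acts on $X$ with general type and with limit set $\Lambda$, and it is cuttable. Consequently, nontrivial normal subgroups of locally cuttable groups are locally cuttable, and locally cuttable groups are icc.
\end{lemma}

\begin{proof}
Every element of $L$ lies in $S_U$ for some $U$ meeting $\Lambda$, so the action on $\Lambda$ is faithful by (C1). A normal subgroup with bounded orbits fixes $\Lambda$ pointwise, so $D$ has unbounded orbits. By Gromov's classification of actions, its limit set is nonempty. Being $L$-invariant, it equals $\Lambda$. If the action of $D$ were not of general type, then $D$ would fix a unique point of $\partial X$, and this point would be fixed by $L$. Conditions (C1) and (C2) are now clearly inherited.

It follows that a locally cuttable group has no nontrivial amenable normal subgroup. In particular, its FC-center is trivial.
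\end{proof}

\section{Preliminaries}\label{sec:prelims}

\subsection{Twisted group \texorpdfstring{$C^*$}{C*}-algebras}

Let $\sigma\in Z^2(G,\T)$ be a normalized $2$-cocycle. The full twisted group $C^*$-algebra $C^*(G,\sigma)$ is universally generated by unitaries $u_g$ with $u_gu_h=\sigma(g,h)u_{gh}$, and $C^*_r(G,\sigma)$ is its image in the regular representation. Restrictions of $\sigma$ are again denoted by $\sigma$. For $H\leq G$ there is an inclusion $C^*(H,\sigma)\subseteq C^*(G,\sigma)$, with a conditional expectation $E_H$ that vanishes on $u_g$ for $g\notin H$. If $H$ is normal, then $G$ acts on $C^*(H,\sigma)$ by $\beta_g=\Ad u_g$. If moreover $G/H$ is amenable, then $E_H$ is faithful \cite[Theorems~3.11 and~4.1]{PR}.

A unital linear map $\Phi$ from $\operatorname{span}\{u_g\}$ to a $C^*$-algebra extends to a unital completely positive (ucp) map on $C^*(G,\sigma)$ if the kernel $(x,y)\mapsto\Phi(u_x^*u_y)$ is positive definite. This follows from the usual dilation argument.

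\subsection{Primitivity and Kleppner's condition}

An element $g$ is \emph{$\sigma$-regular} if $\sigma(g,h)=\sigma(h,g)$ for all $h$ commuting with $g$. The pair $(G,\sigma)$ satisfies \emph{Kleppner's condition} if every nontrivial $\sigma$-regular element has an infinite conjugacy class. This condition is equivalent to primeness of $C^*_r(G,\sigma)$, and if it fails, then $C^*(G,\sigma)$ has nontrivial center \cite[Theorem~2.7 and the proof of Corollary~2.8]{Om1}.

The pure states of a separable unital $C^*$-algebra $\B$ form a Polish space, and we write $\pi_\phi$ for the GNS representation of $\phi$. We need an equivariant form of a classical argument of Dixmier.

\begin{lemma}\label{baire}
Let $\beta$ be an action of $G$ on $\B$ such that any two nonzero invariant ideals have nonzero product. Then $\bigoplus_g\pi_\phi\circ\beta_g$ is faithful for a comeager set of pure states $\phi$.
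\end{lemma}

\begin{proof}
The space $\operatorname{Prim}\B$ is second countable, and by assumption the $G$-saturation of every nonempty open subset is dense. So the points with dense orbit form a countable intersection of dense open sets. Now pull back along the continuous open map $\phi\mapsto\ker\pi_\phi$.
\end{proof}

\section{Primitivity of full twisted group \texorpdfstring{$C^*$}{C*}-algebras}\label{sec:main}

\begin{definition}\label{def:C}
Let $\mathcal C$ be the class of groups $G$ having a normal subgroup $N=N_1\times\dotsb\times N_k$, with $k\geq0$, such that every $N_j$ is locally cuttable and $G/N$ is amenable.
\end{definition}

This class is closed under finite direct products. If $G\in\mathcal C$ with $k\leq1$, then the same holds for every group commensurable with $G$. To see this, intersect $N$ with a normal subgroup of finite index and with finitely many conjugates, and apply Lemma~\ref{normal}.

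\begin{theorem}\label{main}
Let $G\in\mathcal C$ and $\sigma\in Z^2(G,\T)$. The following are equivalent:
\begin{itemize}
\item[(i)] $C^*(G,\sigma)$ is primitive,
\item[(ii)] $C^*(G,\sigma)$ has trivial center,
\item[(iii)] $(G,\sigma)$ satisfies Kleppner's condition.
\end{itemize}
In particular, $C^*(G)$ is primitive if and only if $G$ is icc.
\end{theorem}

We postpone the proof to Section~\ref{sec:proofs}. The examples of Section~\ref{sec:groups} give the following.

\begin{corollary}\label{cor:examples}
The algebra $C^*(G,\sigma)$ is primitive for every $\sigma$ whenever $G$ is a finite direct product of groups from the following list:
\begin{itemize}
\item[(a)] free products $G_1*G_2$ with $|G_1|\geq2$ and $|G_2|\geq3$, and more generally all arboreal groups;
\item[(b)] nonelementary discrete groups of isometries of $\mathbb H^d$ with no nontrivial finite normal subgroup;
\item[(c)] nonelementary word-hyperbolic groups with a quasiconvex subgroup of codimension one and no nontrivial finite normal subgroup.
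\end{itemize}
\end{corollary}

\begin{example}
Every group with a free normal subgroup and amenable quotient belongs to $\mathcal C$. So does the fundamental group of every closed $3$-manifold. Indeed, by geometrization and \cite[Lemma~2.4]{WZ}, some subgroup of finite index is amenable, or is arboreal through its prime or JSJ decomposition, or is a torsion-free lattice acting on $\mathbb H^3$, or is a central extension of a hyperbolic surface group by $\Z$. In the last case the second derived subgroup is free.
\end{example}

\begin{theorem}\label{braid}
For $3\leq n\leq\infty$, the commutator subgroup $P_n'$ of the pure braid group is an increasing union of arboreal groups. Hence $\mathcal C$ contains every group commensurable with $B_n$ or with $B_n/Z(B_n)$.
\end{theorem}

This is proved in Section~\ref{sec:braids}. It covers in particular the mapping class groups of spheres with at least four punctures.

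Let $\alpha$ be Artin's representation of $B_n$ on $\F_n=\langle x_1,\dotsc,x_n\rangle$, and let $s_j$ and $a_{ij}$ be the standard generators of $B_n$ and $P_n$. For $K=B_n$ or $P_n$ and a $1$-cocycle $\varphi\in Z^1(K,\operatorname{Hom}(\F_n,\T))$, the formula $\alpha^\varphi_a(u_x)=\varphi(a,x)u_{\alpha_a(x)}$ defines an action of $K$ on $C^*(\F_n)$, see \cite[Section~4]{Om2}. The next result answers \cite[Question~4.9]{Om2} affirmatively, and gives the exact condition in both cases.

\begin{corollary}
Let $2\leq n<\infty$.
\begin{itemize}
\item[(a)] The full crossed product $C^*(\F_n)\rtimes_{\alpha^\varphi}B_n$ is primitive if and only if $\prod_{j,k}\varphi(s_j,x_k)$ is not a root of unity.
\item[(b)] The full crossed product $C^*(\F_n)\rtimes_{\alpha^\varphi}P_n$ is primitive if and only if at least one of the numbers
\[
\prod_{i<j}\varphi(a_{ij},x_k)\quad(1\leq k\leq n),\qquad
\prod_{k}\varphi(a_{ij},x_k)\quad(1\leq i<j\leq n)
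\]
is not a root of unity.
\end{itemize}
\end{corollary}

\begin{proof}
The crossed product is a full twisted group $C^*$-algebra of $\F_n\rtimes_\alpha K$, and this group has finite index in $B_{n+1}$ \cite[Sections~2 and~3.2]{Om2}. By \cite[Lemmas~4.11, 5.3, and~5.4]{Om2}, the stated conditions are equivalent to Kleppner's condition. Now apply Theorems~\ref{main} and~\ref{braid}.
\end{proof}

\begin{remark}
Condition (C2) cannot be dropped, since the Kazhdan projection of an infinite hyperbolic group with property~(T) is central and nontrivial.

Nor can (C1) be replaced by faithfulness. Let $H=\operatorname{SL}_3(\Z)$, and let $G$ be the HNN extension of $H$ given by the partial isomorphism $\Ad\operatorname{diag}(2,1,1)$. Then $G$ acts faithfully on its Bass--Serre tree and commensurates $H$. Let $p\in C^*(H)$ be the Kazhdan projection. By \cite{Bek}, there is a nonzero $b\in C^*(H)$ that vanishes in all finite-dimensional representations. In any representation of $G$, the vectors in the range of $u_gp$ have finite $H$-orbits. Thus $bu_gp=0$ for all $g\in G$, and $C^*(G)$ is not prime.
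\end{remark}

\begin{question}
Is $C^*(G)$ primitive when $G$ is a torsion-free lattice in $\operatorname{PU}(d,1)$ with $d\geq2$, or when $G=\operatorname{PSL}_2(\Z[1/2])$?
\end{question}

\section{Proofs via random equivalence relations}\label{sec:proofs}

For $\A=C^*(N,\sigma)$, let $\A\langle z\rangle$ be the full unital free product of $\A$ with the algebra $C(\T)$ generated by a unitary $z$. This is the full twisted group $C^*$-algebra of $N*\langle z\rangle$, for the cocycle pulled back from $N$ along $z\mapsto e$. For $t\in N$, let $\ev_t\colon\A\langle z\rangle\to\A$ be the $*$-homomorphism that fixes $\A$ and sends $z$ to $u_t$. For $w\in N*\langle z\rangle$, we write $w(t)$ for the result of substituting $t$ for $z$.

\begin{proposition}\label{splitting}
Let $L$ be a cuttable subgroup of $N$, let $\delta>0$, and let $\mathcal F$ be a finite subset of the $*$-algebra generated by $z$ and $\{u_g:g\in L\}$. There is a nonempty open set $W\subsetneq\Lambda$ such that for every $W$-admissible $t\in L$ there is a ucp map $\Phi_t\colon\A\to\A\langle z\rangle$ with the following properties:
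\begin{itemize}
\item[(i)] $\lVert\Phi_t(\ev_t(a))-a\rVert<\delta$ for all $a\in\mathcal F$;
\item[(ii)] for every $g\in N$ we have $\Phi_t(u_g)=\sum_wc_wu_w$ with $\sum_w|c_w|\leq1$, where $w$ runs through the elements of $L*\langle z\rangle$ with $w(t)=g$.
\end{itemize}
\end{proposition}

\begin{proof}
By composing with $E_L$, we may assume that $N=L$. Fix $\varepsilon>0$ and an open set $U$ meeting $\Lambda$, both to be specified at the end, and take $W$ from (C1).

Let $\Pi\subseteq\Omega$ be the support of a Poisson point process with intensity $\varepsilon\mu$. Its law is $L$-invariant, and it misses a measurable set $Y$ with probability $e^{-\varepsilon\mu(Y)}$. Call $x\in L$ \emph{marked} if $\Pi\cap x\Omega_U\neq\varnothing$. Define a random equivalence relation on $L$ by letting $x\sim y$ if $x=y$, or if both points are marked and $\Pi\cap x\Omega_0=\Pi\cap y\Omega_0$. Then
\begin{equation}\label{prob}
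\mathbb P(x\not\sim xg)\leq\varepsilon\ell(g)+2e^{-\varepsilon\mu(\Omega_U)}.
\end{equation}
Suppose that $x\sim y$ and $x\neq y$. A point of $\Pi\cap x\Omega_U$ lies in $y\Omega_0$, so $\Omega_U$ meets $x^{-1}y\Omega_0$, and therefore $x^{-1}yo\notin U$. By symmetry,
\begin{equation}\label{thin}
x^{-1}y\in S_U\setminus\{e\}.
\end{equation}

Now let $t$ be $W$-admissible. We allow two kinds of steps from a point $x\in L$ to a different point $y$, and label each step by a unitary in $\A\langle z\rangle$. A step of the first kind requires $x\sim y$, and its label is $u_x^*u_y$. A step of the second kind requires $y=xt^n$ for some $n$, and its label is the scalar multiple of $z^n$ that $\ev_t$ maps to $u_x^*u_y$. The labels of two consecutive steps of the same kind multiply to the label of the combined step, or to $1$ if the second step reverses the first.

By \eqref{thin} and Lemma~\ref{pingpong}(b), there is no nonempty closed path along which the two kinds alternate cyclically. Every nonempty closed path can therefore be shortened after a cyclic rotation. By induction on the length, the product of its labels is $1$. Thus we may define $K(x,y)$ to be the product of the labels along any path from $x$ to $y$, and $K(x,y)=0$ if there is no such path. On the connected component of a point $x_0$ we have $K(x,y)=K(x_0,x)^*K(x_0,y)$, so the random kernel $K$ is positive definite.

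Each $K(x,y)$ takes countably many values, and we set
\[
\Phi_t(u_g)=\mathbb E\,K(e,g).
\]
Left translation by $x$ carries paths for $\Pi$ to paths for $x\Pi$, and changes the labels only by scalars. These scalars are determined by the fact that $\ev_t(K(x,y))=u_x^*u_y$ whenever $K(x,y)\neq0$. Invariance of the law of $\Pi$ thus gives $\Phi_t(u_x^*u_y)=\mathbb E\,K(x,y)$. Hence $\Phi_t$ extends to a ucp map, and (ii) holds by construction.

For (i), it is enough to consider finitely many monomials $a=u_{g_0}z^{n_1}u_{g_1}\dotsm z^{n_r}u_{g_r}$. Write $\ev_t(a)=cu_g$ with $c\in\T$. Starting from $e$, multiply successively on the right by $g_0,t^{n_1},g_1,\dotsc,g_r$. If all the moves by nontrivial $g_i$ are steps of the first kind, then $cK(e,g)=a$. By \eqref{prob},
\[
\lVert\Phi_t(\ev_t(a))-a\rVert\leq2\sum_{i=0}^r\bigl(\varepsilon\ell(g_i)+2e^{-\varepsilon\mu(\Omega_U)}\bigr).
\]
This bound does not depend on $t$. It becomes arbitrarily small if we first choose $\varepsilon$ and then choose $U$ using (C2).
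\end{proof}

In the next two propositions we make the following assumption:
\begin{equation}\label{setting}
\begin{gathered}
N=N_1\times\dotsb\times N_k\text{ with every $N_j$ locally cuttable, and the subalgebras}\\
\A_j=C^*(N_j,\sigma)\text{ of }\A=C^*(N,\sigma)\text{ commute with each other.}
\end{gathered}
\end{equation}
By the universal properties, $\A$ is then the maximal tensor product of the $\A_j$. Recall that ucp maps can be tensored with respect to the maximal norm.

\begin{proposition}\label{prime}
Assume \eqref{setting}. Then $\sup_{t\in N}\lVert au_tb\rVert=\lVert a\rVert\lVert b\rVert$ for all $a,b\in\A$. In particular, $\A$ is prime.
\end{proposition}

\begin{proof}
We may assume that $a$ and $b$ are finitely supported. Applying Proposition~\ref{splitting} in each factor and tensoring the resulting maps, we see that the supremum is at least the norm of $az_1\dotsm z_kb$ in the maximal tensor product of the algebras $\A_j\langle z_j\rangle$.

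Let $e^j_{rs}$ be the matrix units of the $j$th factor of $M_2(\C)^{\otimes k}$. Define a $*$-homomorphism from $\A_j\langle z_j\rangle$ to $M_2(\C)^{\otimes k}\otimes(\A\otimes_{\min}\A)$ by
\[
y\mapsto e^j_{11}\otimes y\otimes1+e^j_{22}\otimes1\otimes y\quad(y\in\A_j),\qquad
z_j\mapsto(e^j_{12}+e^j_{21})\otimes1\otimes1.
\]
These homomorphisms have commuting ranges. Under their product, the entry of $az_1\dotsm z_kb$ in row $(1,\dotsc,1)$ and column $(2,\dotsc,2)$ is $a\otimes b$, which has norm $\lVert a\rVert\lVert b\rVert$.
\end{proof}

To pass to amenable extensions, we must show that automorphisms of $N$ move the generic irreducible representation. They need not respect any of the geometric structure, and the next lemma makes up for this. If $L$ is cuttable and $w\in L*\langle z\rangle$, let $\ell(w)$ be the sum of $\ell(g)$ over the letters $g\in L$ in the reduced form of $w$. The \emph{degree} of $w$ is its exponent sum in $z$.

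\begin{lemma}\label{words}
Let $L_0\leq L\leq N$ with $L$ cuttable, and let $\theta\colon L\to N$ be a homomorphism. Let $R>0$, and let $W\subsetneq\Lambda$ be nonempty and open. Suppose that for every $W$-admissible $t$ there is $w_t\in L_0*\langle z\rangle$ of degree one with $\ell(w_t)\leq R$ and $\theta(t)=w_t(t)$. Then $\theta$ is conjugation by an element of $L_0$.
\end{lemma}

\begin{proof}
Choose an open set $U$ with $\varnothing\neq U\cap\Lambda\subseteq W$ and $\mu(\Omega_U)>3R$. Let $W'\subseteq W$ be given by (C1), and pick three disjoint nonempty open sets $W_1,W_2,W_3\subseteq W'$. Let $s$ be $W_i$-admissible and $t$ be $W_j$-admissible, where $i\neq j$. Then $st$ is $W$-admissible by Lemma~\ref{pingpong}(c), and the element
\[
v=w_{st}(z_1z_2)\,w_t(z_2)^{-1}w_s(z_1)^{-1}\in L*\langle z_1\rangle*\langle z_2\rangle
\]
becomes trivial under $z_1\mapsto s$, $z_2\mapsto t$. By subadditivity, every letter $g\in L$ of a cyclic reduction of $v$ satisfies $\ell(g)\leq3R$. So $gW'\cap W'=\varnothing$ by \eqref{short}. Parts (b) and (c) of Lemma~\ref{pingpong} now force $v=e$, that is,
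\[
w_{st}(z_1z_2)=w_s(z_1)\,w_t(z_2).
\]

In the reduced form of the right-hand side, every $z_1^{\pm1}$ precedes every $z_2^{\pm1}$. Substituting $z_1z_2$ for $z$ in a reduced word causes no cancellation, so $w_{st}$ contains at most one letter $z^{\pm1}$. As its degree is one, it lies in $L_0zL_0$. Setting $z_2=e$ or $z_1=e$, we find that $w_s=x_szy_s$ and $w_t=x_tzy_t$ with coefficients in $L_0$, and the equation then gives $y_sx_t=e$.

This holds for all $s$ and $t$ that are admissible for two different sets among $W_1,W_2,W_3$. Since there are three sets, all the $x_t$ equal one element $x\in L_0$, and all the $y_t$ equal $x^{-1}$. Hence $\theta(t)=xtx^{-1}$ for every $W_1$-admissible $t$, and these elements generate $L$.
\end{proof}

\begin{proposition}\label{outer}
Assume \eqref{setting}. Let $\beta$ be an automorphism of $\A$ such that $\beta(u_g)\in\T u_{\theta(g)}$ for some automorphism $\theta$ of $N$. If the set of pure states $\phi$ with $\pi_\phi\circ\beta\simeq\pi_\phi$ is not meager, then $\beta=\Ad u_x$ for some $x\in N$.
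\end{proposition}

\begin{proof}
We first turn the hypothesis into a norm estimate. By Kadison's transitivity theorem, the set in question is covered by the closed sets
\[
\{\phi:\lVert\phi-\phi\circ\Ad v\circ\beta\rVert\leq1/40\},
\]
where $v$ runs through a countable dense set of unitaries in $\A$. One of these sets has nonempty interior in the pure state space. By Choquet's lemma on slices at extreme points, it contains a nonempty set of the form $\{\phi\text{ pure}:\phi(d)>0\}$ with $d=d^*$.

Put $c=d_+/\lVert d_+\rVert$. If $\psi$ is pure and $\psi(c^2)\neq0$, then $\psi(c\,\cdot\,c)/\psi(c^2)$ is a pure state that is positive on $d$. The norm is at most twice the numerical radius, so $\lVert cyc-cv\beta(y)v^*c\rVert\leq\lVert y\rVert/20$ for all $y\in\A$. Approximating $c$ and $cv$, we obtain finitely supported $a,b\in\A$ with $\lVert a\rVert=1$ and
\begin{equation}\label{almost}
\lVert au_ta^*-b\beta(u_t)b^*\rVert\leq1/10\quad\text{for all }t\in N.
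\end{equation}

Next we show that $\theta$ is inner. Fix $j$, let $\pr_j\colon N\to N_j$ be the projection, and put $\theta_j=\pr_j\circ\,\theta|_{N_j}$. In an increasing sequence of cuttable groups with union $N_j$, fix a member $L_0$ containing the $j$th coordinates of the supports of $a$ and $b$. Let $L\supseteq L_0$ be any later member, with length function $\ell$. We work in the maximal tensor product obtained from $\A$ by replacing $\A_j$ with $\A_j\langle z\rangle$, and extend maps on this factor by the identity on the others. Evaluation at $z=1$ shows that $\lVert aza^*\rVert=1$.

For $s>0$ and $w\in N_j*\langle z\rangle$, put $\Psi(u_w)=e^{-s\ell(w)}u_w$ if $w$ lies in $L_0*\langle z\rangle$ and has degree one, and $\Psi(u_w)=0$ otherwise. The function $e^{-s\ell}$ on $L_0*\langle z\rangle$ is a free product of positive definite functions, so it is positive definite by Bo\.zejko's theorem \cite{Boz}, and so is its extension by zero. Thus $\Psi$ is the composition of a ucp multiplier and a spectral projection for the circle action that rotates $z$. In particular, it is a contraction on the tensor product.

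Choose $s$ so that $\lVert\Psi(aza^*)-aza^*\rVert\leq1/10$. By Proposition~\ref{splitting}, there is $W$ such that $\lVert\Phi_t(au_ta^*)-aza^*\rVert\leq1/10$ for all $W$-admissible $t\in L$. For such $t$, \eqref{almost} gives
\[
\lVert\Psi\Phi_t(b\beta(u_t)b^*)\rVert\geq7/10.
\]
Expand $b$ and use Proposition~\ref{splitting}(ii). We find $f,f'\in\pr_j(\operatorname{supp}b)$ and $w\in L_0*\langle z\rangle$ of degree one such that
\[
w(t)=f\theta_j(t)f'^{-1}\quad\text{and}\quad e^{-s\ell(w)}\lVert b\rVert_{\ell^1}^2\geq1/2.
\]
The lengths of the words $w_t=f^{-1}wf'$ are therefore bounded independently of $t$. By Lemma~\ref{words}, $\theta_j|_L=\Ad x_j$ for some $x_j\in L_0$. Since $L_0$ has trivial center, $x_j$ does not depend on $L$, and so $\theta_j=\Ad x_j$ on $N_j$.

For $i\neq j$, the group $\pr_j\theta(N_i)$ commutes with $\pr_j\theta(N_j)=N_j$, so it is trivial. Hence $\theta=\Ad x$, where $x=(x_1,\dotsc,x_k)$.

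Replacing $\beta$ by $\Ad u_x^*\circ\beta$ and $b$ by $bu_x$, we may now assume that $\beta(u_g)=\chi(g)u_g$ for a character $\chi$ of $N$. It remains to prove that $\chi=1$. Fix $j$ and a sufficiently large member $L$ of the sequence for $N_j$. By Proposition~\ref{splitting} and \eqref{almost}, there is $W$ such that
\[
\lVert aza^*-\chi(t)bzb^*\rVert\leq3/10
\]
for all $W$-admissible $t\in L$. Evaluate at $z=1$ and apply a state that takes the value $1$ on $aa^*$. This gives $\re\chi(t)>0$. The same holds for all nonzero powers of $t$, so $\chi(t)=1$. By Lemma~\ref{pingpong}(a), $\chi$ is trivial on $L$, and hence on every $N_j$.
\end{proof}

The last step induces from a representation with small stabilizer, following the idea of \cite[Theorem~2.1]{BO2}.

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i) $\Rightarrow$ (ii) is Schur's lemma, and (ii) $\Rightarrow$ (iii) was recalled in Section~\ref{sec:prelims}. Assume (iii), and let $N$ be as in Definition~\ref{def:C}.

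For $h\in N_j$ and $i\neq j$, the map $g\mapsto u_gu_hu_g^*u_h^*$ is a scalar character of $N_i$. Replace $N$ by its commutator subgroup, which is allowed by Lemma~\ref{normal}. Then \eqref{setting} holds.

Let $C$ be the kernel of the action $\beta$ of $G$ on $\A=C^*(N,\sigma)$. This normal subgroup centralizes $N$, so $C\cap N=\{e\}$ and $C$ is amenable. Thus $\B=C^*(C,\sigma)=C^*_r(C,\sigma)$ is nuclear, and for $H=N\times C$ we have $C^*(H,\sigma)=\A\otimes_{\min}\B$.

If $g\notin H$, then $\beta_g|_\A$ is not of the form $\Ad u_x$ with $x\in N$. By Propositions~\ref{prime} and~\ref{outer}, together with Lemma~\ref{baire} for the trivial action, there is a faithful irreducible representation $\pi$ of $\A$ such that $\pi\circ\beta_g\not\simeq\pi$ for all $g\notin H$.

If $I$ and $J$ are $G$-invariant ideals of $\B$ with $IJ=0$, then $I\,C^*_r(G,\sigma)\,J=0$. By (iii) the reduced algebra is prime, so $I=0$ or $J=0$. Lemma~\ref{baire} thus provides an irreducible representation $\tau$ of $\B$ such that $\bigoplus_g\tau\circ\beta_g$ is faithful.

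Let $\rho$ be the representation of $C^*(G,\sigma)$ induced from $\rho_0=\pi\otimes\tau$. Its restriction to $\A\otimes\B$ is $\bigoplus_{gH\in G/H}\rho_0\circ\beta_g^{-1}$. The summands are irreducible, and they are pairwise inequivalent because their restrictions to $\A$ are disjoint. Since $G$ permutes them transitively, $\rho$ is irreducible.

Every $\pi\circ\beta_g$ is faithful, so $\rho_0\circ\beta_g$ has the same kernel as $\pi\otimes(\tau\circ\beta_g)$. Hence $\rho$ is faithful on $\A\otimes\B$. Finally, if $\rho(y)=0$, then the block diagonal part $\rho(E_H(y^*y))$ of $\rho(y^*y)$ vanishes. So $E_H(y^*y)=0$, and $y=0$ because $G/H$ is amenable.
\end{proof}

\section{More on braid groups and actions on trees}\label{sec:braids}

Let $3\leq n<\infty$ and $m=n-1$. By translating the last point to the origin, we regard $P_n$ as the fundamental group of the space of $m$ distinct ordered points in $\C\setminus\{0\}$. This space is covered, through the map $\zeta\mapsto e^{2\pi i\zeta}$ in each coordinate, by
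\[
M=\{\zeta\in\C^m:\zeta_i-\zeta_j\notin\Z\text{ for all }i\neq j\}.
\]
The deck group is $\Z^m$, so $Q=\pi_1(M)$ contains $P_n'$. For $J\subseteq\{1,\dotsc,m\}$, let $M^J$ be the analogous space in the coordinates indexed by $J$. By the theorem of Fadell and Neuwirth \cite{FN}, lifted to these coverings, $M^J$ is aspherical and the projection $M\to M^J$ is a fibration.

Let $D$ be the normal subgroup of $P_n$ consisting of the \emph{Brunnian} braids, those that become trivial when any one strand is removed. It is nontrivial, as it contains the iterated commutator of the free generators $a_{1n},\dotsc,a_{mn}$. Since $n\geq3$, Brunnian braids have vanishing linking numbers, so $D\subseteq Q$. For every $k$, the group $D$ lies in the fundamental group of the fiber of the projection that forgets $\zeta_k$.

By a \emph{box} we mean a product $I=I_1\times\dotsb\times I_m$, where each $I_j$ is either $\R$ or a compact interval, possibly a single point, with endpoints in $j/m+\Z$. Let $q(I)$ be the number of factors that are neither $\R$ nor a point, and let $I[k,Y]$ be the product obtained by replacing $I_k$ with $Y$. Set
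\[
M(I)=\{\zeta\in M:\re\zeta\in I\},\qquad G(I)=\pi_1(M(I)).
\]
We use the same notation when one factor is a closed half-line.

These spaces are path connected. Indeed, $M(I)$ is obtained from a convex set by removing a locally finite family of hyperplanes $\zeta_i-\zeta_j=l$. Such a hyperplane misses the affine hull of the convex set if $I_i$ and $I_j$ are both points, and otherwise it has real codimension two in the hull.

Moreover, $M(I[k,\R])$ is an open subset of the product of a convex set with the line parametrized by $\re\zeta_k$. So for $c\in k/m+\Z$, the slice $M(I[k,\{c\}])$ has a two-sided collar of variable width, and van Kampen's theorem applies when we cut along it.

\begin{lemma}\label{injective}
For every box $I$, the map $G(I)\to Q$ is injective.
\end{lemma}

\begin{proof}
We use induction on $q(I)$. If $q(I)=0$, let $J$ be the set of indices for which $I_j$ is a point. Then $M(I)$ is the preimage of a contractible subset of $M^J$. The claim follows from the homotopy exact sequence, since $\pi_2(M^J)=0$.

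Otherwise, $I_k=[c,c']$ with $c<c'$ for some $k$. Cut $M(I[k,\R])$ along the slices at $c$ and $c'$. This gives three pieces, the middle one being $M(I)$. By induction, the fundamental groups of the two slices inject into $Q$, and hence into those of the adjacent pieces. So $G(I[k,\R])$ is an iterated amalgam with $G(I)$ as a vertex group. Thus $G(I)$ injects into $G(I[k,\R])$, which injects into $Q$ by induction.
\end{proof}

From now on we view $G(I)$ as a subgroup of $Q$. It is well defined up to conjugacy, and since $D$ is normal, the statements below do not depend on the choice.

\begin{lemma}\label{boxes}
Let $I$ be a compact box.
\begin{itemize}
\item[(a)] There is $d\in D$ with $G(I)\cap d\,G(I)d^{-1}=\{e\}$.
\item[(b)] If $I_k$ is not a point, then $G(I[k,\R])$ is arboreal.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both statements by induction on $q(I)$. If $q(I)=0$, then $M(I)\cong\R^m$ and there is nothing to show.

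Suppose that $I_k=[c,c']$ with $c<c'$, and put $L=G(I[k,\R])$. The space $M(I[k,\R])$ contains whole fibers of the projection forgetting $\zeta_k$, so $D\subseteq L$. Cutting at $c'$ and using Lemma~\ref{injective}, we obtain $L=G_-*_EG_+$, where
\[
G_-=G(I[k,(-\infty,c']]),\qquad E=G(I[k,\{c'\}]),\qquad G_+=G(I[k,[c',\infty)]).
\]
Choose $j\neq k$. For a large positive integer $l$, the function $\zeta_k-\zeta_j-l$ has negative real part on the slice, because $I_j$ is compact. Its winding number therefore vanishes on $E$. It does not vanish on $G_+$, which contains a small loop around the hyperplane $\zeta_k-\zeta_j=l$. So $[G_+:E]=\infty$, and large negative $l$ gives $[G_-:E]=\infty$.

By the induction hypothesis, $E\cap dEd^{-1}=\{e\}$ for some $d\in D\subseteq L$. Hence $L$ is arboreal through its action on the Bass--Serre tree, which proves (b).

Take the vertex fixed by $G_-$ as the base point $o$, and let $U$ be an open set that meets $\Lambda$ and does not contain $o$. Then $G_-\subseteq S_U$. Let $W$ be given by (C1). By Lemmas~\ref{normal} and~\ref{pingpong}(a), there is a $W$-admissible element $d'\in D$. Lemma~\ref{pingpong}(b) shows that $G_-\cap d'G_-d'^{-1}=\{e\}$. Since $G(I)\subseteq G_-$, this proves (a).
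\end{proof}

\begin{proof}[Proof of Theorem~\ref{braid}]
Let $n$ be finite, and put $I^r=\prod_j[j/m-r,\,j/m+r]$ for integers $r\geq1$. Loops are compact, so with a common base point the groups $L_r=G(I^r[m,\R])$ increase to $Q$. They are arboreal by Lemma~\ref{boxes}. A nontrivial normal subgroup of an arboreal group acts with general type by Lemma~\ref{normal}. Its minimal subtree is invariant under the whole group, so it is again arboreal. Hence $P_n'$ is the increasing union of the groups $P_n'\cap L_r$, which are arboreal for large $r$.

For $n=\infty$, note that every finite subset of an arboreal group lies in a finitely generated arboreal subgroup. Indeed, add two loxodromic elements without common fixed points, one of which has $[v,v']$ on its axis, and pass to the minimal subtree. So every finite subset of $P_\infty'=\bigcup_nP_n'$ lies in a finitely generated arboreal subgroup, and these subgroups can be chosen to form an increasing sequence with union $P'_\infty$.

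Finally, $B_n/P_n'$ is an extension of a locally finite group by an abelian normal subgroup, so it is amenable. Linking numbers show that $P_n'\cap Z(B_n)=\{e\}$. Thus $B_n$ and $B_n/Z(B_n)$ belong to $\mathcal C$ with $k=1$, and so do all groups commensurable with them.
\end{proof}

\section{Dense subgroups of the unitary group}\label{sec:dense}

We end with a unitary analogue of the high transitivity of groups acting on trees, as established in \cite{FLMS}. Let $\mathcal H$ be a separable infinite-dimensional Hilbert space. We give $U(\mathcal H)$ the strong topology, and $\operatorname{Hom}(N,U(\mathcal H))$ the Polish topology of pointwise convergence.

\begin{theorem}
If $N$ is locally cuttable, then the representations with dense image in $U(\mathcal H)$ form a comeager subset of $\operatorname{Hom}(N,U(\mathcal H))$. In particular, this holds for the groups listed in Corollary~\ref{cor:examples}\textup{(a)--(c)}, and for $P_n'$ when $3\leq n\leq\infty$.
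\end{theorem}

\begin{proof}
For a nonempty open set $O\subseteq U(\mathcal H)$, the representations whose image meets $O$ form an open set. By Baire's theorem, it suffices to show that this set is dense.

Fix a representation $\pi$, a unitary $V\in O$, finite sets $F\subseteq N$ and $\Xi\subseteq\mathcal H$, and $\delta>0$. Extend $\pi$ to a representation $\widehat\pi$ of $C^*(N)\langle z\rangle$ by $z\mapsto V$. Apply Proposition~\ref{splitting} to $\{z\}\cup\{u_g:g\in F\}$, and take a Stinespring dilation $\widehat\pi\circ\Phi_t=J^*\rho(\cdot)J$ on a separable Hilbert space. Then
\[
\lVert\rho(g)J-J\pi(g)\rVert\leq\sqrt{2\delta}\quad(g\in F),\qquad
\lVert\rho(t)J-JV\rVert\leq\sqrt{2\delta}.
\]
Choose a unitary $J'$ that agrees with $J$ on the finite-dimensional span of $\Xi$, $\pi(F)\Xi$, and $V\Xi$. If $F$ and $\Xi$ are large and $\delta$ is small, then $J'^*\rho(\cdot)J'$ lies in a prescribed neighborhood of $\pi$ and maps $t$ into $O$.
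\end{proof}

\end{document}
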